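\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand{\pphi}{\varphi}
\newcommand{\ft}[1]{\widehat{#1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Unconditional frames of exponentials: a short proof]
{A short proof that $L^p$ spaces, $p>2$, have no unconditional
Schauder frames of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Tselishchev recently showed that $L^p(\Omega)$, $p>2$, has no
unconditional Schauder frame of exponentials, whenever
$\Omega\subset\mathbb{R}^d$ has positive and finite measure. We give a short
proof of their theorem, based on the formula for the Fourier transform of a
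complex Gaussian. The proof yields more: some bounded continuous function is
not the sum of any series of exponentials converging unconditionally in
$L^p(\Omega)$.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
An \emph{unconditional basis} of a Banach space $X$ is a sequence $\{u_n\}$
such that each $x \in X$ can be written in exactly one way as $\sum c_n u_n$,
the series being convergent in every order. The exponentials
\[
e_\lambda(x) = e^{2\pi i \langle \lambda, x\rangle}, \quad x, \lambda \in \R^d,
\]
with integer frequencies $\lambda$ form such a basis in $L^2$ of the unit cube.
This has no analogue for $p \ne 2$. By a theorem of Gaposhkin \cite{Gap58},
no choice of frequencies gives an unconditional basis of $L^p(\Omega)$,
whatever the set $\Omega \subset \R^d$ of positive and finite measure.

\subsection{}
One may give up the uniqueness of the expansion. A sequence of pairs
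$(u_n, u_n^*) \in X \times X^*$ is an \emph{unconditional Schauder frame} if
for each $x \in X$ the series $\sum u_n^*(x) u_n$ converges to $x$ in every
order. In $L^2(\Omega)$ there is always such a frame made of exponentials
\cite{NOU16}, while $L^1(\Omega)$ has no unconditional Schauder frame of any
kind \cite[Section 4.3]{BC20}.

Lev and Tselishchev \cite{LT25} ruled out unconditional Schauder frames of
exponentials for $1<p<2$, and also for $p>2$ when $\Omega$ has an interior
point. In \cite{LT26} they settled the remaining case by the following theorem.

\begin{thm}[\cite{LT26}]\label{thm:main}
Suppose that $\Omega\subset\R^d$ is measurable, of positive and finite measure,
and that $2<p<\infty$. Then no countable set $\Lambda \subset \R^d$ and
functionals $e_\lambda^* \in (L^p(\Omega))^*$ make
$\{(e_\lambda, e_\lambda^*)\}_{\lambda \in \Lambda}$ an unconditional Schauder
frame in $L^p(\Omega)$.
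\end{thm}

Our purpose is to give a short proof of this result. The coefficient
functionals play no part in the argument, which therefore proves a stronger
statement.

\begin{thm}\label{thm:function}
For $\Omega$ and $p$ as above, there is a bounded continuous function $f$ on
$\R^d$ whose restriction to $\Omega$ is not the sum of any series
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty c_n e_{\lambda_n}, \quad c_n \in \mathbb{C}, \quad
\lambda_n \in \R^d,
\end{equation}
that converges unconditionally in $L^p(\Omega)$.
\end{thm}

Theorem~\ref{thm:main} follows at once, since a frame would provide such an
expansion of $f$.

\subsection{}
The proof in \cite{LT26} first moves the frequencies onto a lattice, by means
of a perturbation lemma and approximate Schauder frames, and passes to the
torus. There it constructs an extension operator, and estimates the
coefficient functionals using the dual operator and the cotype $2$ inequality.
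We need none of this machinery. We work in $\R^d$ with finite sums and with
the given frequencies, and use only H\"older's inequality, the Fourier
transform of a Gaussian and the uniform boundedness principle.

Informally, the obstruction is the function $e^{\pi i N|x|^2}$. Its spectrum
is spread evenly over the frequencies of size about $N$, so the moduli of its
coefficients at these frequencies should add up to at least about $N^{d/2}$.
But unconditionality lets us align the phases at one point, and then the $L^p$
bound allows only $N^{d/p}$.

Two ideas are taken from \cite{LT26}. One is to control a sum outside $\Omega$
by averaging over translations; our Lemma~\ref{lem:extension} is a weighted
version in $\R^d$ of \cite[Lemma 5.1]{LT26}. The other is to play $N^{d/p}$
against $N^{d/2}$ in a weak convergence argument, which is done in
\cite[Section 6]{LT26} with the Dirichlet kernel. Complex Gaussians are
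classical test functions for separating $L^p$ from $L^2$, see \cite{Hor60},
\cite[Chapter 4]{Wol03}. Theorem~\ref{thm:function} is in the spirit of the
examples of Katznelson \cite{Kat75} and Olevskii \cite{Ole78}: continuous
functions on the circle that do not agree, on any set of positive measure,
with a function whose Fourier coefficients lie in $\ell^1$, respectively in
$\ell^r$ with $r<2$. None of these results is used below.

\subsection*{Disclosure of AI usage}
The proof and the text of this note were produced by Claude, an AI model.


\section{Preliminaries}

From now on $\Omega$ and $p$ are fixed, $q = p/(p-1)$, and $C$ stands for
constants depending only on $\Omega$, $p$ and $d$. The symbol $\|\cdot\|_r$
always denotes the norm in $L^r(\R^d)$.

\subsection{}
We will deal with finite sums, in which the frequencies are allowed to repeat.

\begin{definition}
A finite sum $P = \sum c_n e_{\lambda_n}$ is \emph{$K$-unconditional} if
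\begin{equation}\label{eq:unc}
\Big\| \sum \theta_n c_n e_{\lambda_n} \Big\|_{L^p(\Omega)} \le K
\quad \text{for all complex $\theta_n$ with $|\theta_n| \le 1$.}
\end{equation}
\end{definition}

If the series \eqref{eq:series} converges unconditionally in $L^p(\Omega)$,
then its partial sums are all $K$-unconditional with one and the same $K$.
To recall why, note that any continuous linear functional turns
\eqref{eq:series} into a scalar series that converges in every order, hence
absolutely. So the set of all finite sums $\sum \theta_n c_n e_{\lambda_n}$,
$|\theta_n| \le 1$, is weakly bounded, and therefore bounded in norm.

\subsection{}
Let $\ft{u}(\xi) = \int_{\R^d} u(x) e_{-\xi}(x)\,dx$. For
$\operatorname{Re} z > 0$ we have the classical formula
\[
g_z(x) := e^{-\pi z |x|^2}, \qquad
\ft{g}_z(\xi) = z^{-d/2} e^{-\pi |\xi|^2 / z}.
\]
Since $\operatorname{Re}\,(1+iN)^{-1} = (1+N^2)^{-1}$, it gives
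\begin{equation}\label{eq:gauss}
|\ft{g}_{1+iN}(\xi)| = (1+N^2)^{d/4}\, \ft{g}_{1+N^2}(\xi),
\quad N = 1,2,\dots
\end{equation}
Thus removing the phase from the Fourier transform turns an oscillating
Gaussian into a concentrated one.


\section{An extension estimate}

The first step is to pass from $\Omega$ to the whole space.

\begin{lem}\label{lem:extension}
If $P = \sum c_n e_{\lambda_n}$ is $K$-unconditional, then
$\|P g_1\|_p \le CK$.
\end{lem}

\begin{proof}
Taking $\theta_n = e_{\lambda_n}(t)$ in \eqref{eq:unc}, we get
$\int_\Omega |P(x+t)|^p\,dx \le K^p$ for every $t \in \R^d$. Also
$|t|^2 \le 2|x|^2 + 2|x+t|^2$ and $p > 2$, so
$g_1(x)^p g_1(x+t)^p \le g_1(t)$. Hence
\begin{align*}
\|g_1\|_{L^p(\Omega)}^p \, \|P g_1\|_p^p
&= \int_\Omega \int_{\R^d} |P(x+t)|^p \, g_1(x+t)^p \, g_1(x)^p \,dt\,dx \\
&\le \int_{\R^d} g_1(t) \int_\Omega |P(x+t)|^p \,dx\,dt \le K^p .
\end{align*}
As $\Omega$ has positive measure, $\|g_1\|_{L^p(\Omega)} > 0$, and the lemma
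follows.
\end{proof}


\section{A Fourier transform estimate}

The second step is to replace the coefficients by their moduli.

\begin{lem}\label{lem:fourier}
If $P = \sum c_n e_{\lambda_n}$ is $K$-unconditional, then the function
$u = P g_{1+iN}$ satisfies $\|\ft{u}\|_\infty \le CK N^{d/p - d/2}$ for every
$N \ge 1$.
\end{lem}

\begin{proof}
Put $Q = \sum |c_n| e_{\lambda_n}$. By \eqref{eq:gauss}, for every
$\xi \in \R^d$,
\[
|\ft{u}(\xi)| \le \sum |c_n| \, |\ft{g}_{1+iN}(\xi - \lambda_n)|
= (1+N^2)^{d/4} \int_{\R^d} Q(x) \, g_{1+N^2}(x) \, e_{-\xi}(x)\,dx .
\]
Writing $g_{1+N^2} = g_1 g_{N^2}$ and applying H\"older's inequality, we obtain
\[
|\ft{u}(\xi)| \le C N^{d/2} \, \|Q g_1\|_p \, \|g_{N^2}\|_q .
\]
The sum $Q$ is also $K$-unconditional, so $\|Q g_1\|_p \le CK$ by
Lemma~\ref{lem:extension}. By scaling,
$\|g_{N^2}\|_q = N^{-d/q}\|g_1\|_q$. Finally, $d/2 - d/q = d/p - d/2$.
\end{proof}


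\section{A contradiction}

Choose Schwartz functions $\pphi_N$ such that the positive numbers
\[
\delta_N := \|\1_\Omega - \pphi_N\|_q + N^{d/p - d/2} \, \|\ft{\pphi}_N\|_1
\]
tend to zero. This is possible because $p>2$: take any sequence of Schwartz
functions converging to $\1_\Omega$ in $L^q(\R^d)$, and repeat each of its
terms sufficiently many times. Define
\[
L_N(f) = \int_\Omega f(x) \, g_{1+iN}(x)\,dx .
\]
This is a continuous linear functional both on $L^p(\Omega)$ and on the Banach
space $C_b(\R^d)$ of bounded continuous functions.

Let $P$ be a $K$-unconditional sum and $u = P g_{1+iN}$. By Parseval's formula,
\[
L_N(P) = \int_{\R^d} u(x) \, (\1_\Omega - \pphi_N)(x)\,dx
+ \int_{\R^d} \ft{u}(\xi) \, \ft{\pphi}_N(-\xi)\,d\xi .
\]
We have $\|u\|_p = \|P g_1\|_p \le CK$ by Lemma~\ref{lem:extension}, while
$\|\ft{u}\|_\infty$ is bounded by Lemma~\ref{lem:fourier}. Therefore
\begin{equation}\label{eq:key}
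|L_N(P)| \le CK \delta_N .
\end{equation}

Now assume that Theorem~\ref{thm:function} is false, so that each
$f \in C_b(\R^d)$ is the sum of a series \eqref{eq:series} converging
unconditionally in $L^p(\Omega)$. The partial sums of this series are
$K$-unconditional for some $K = K(f)$. Applying \eqref{eq:key} to them and
passing to the limit, we get $|L_N(f)| \le C K(f) \delta_N$ for all $N$.
The functionals $\delta_N^{-1} L_N$ are thus pointwise bounded on $C_b(\R^d)$.
By the uniform boundedness principle, $\|L_N\| = O(\delta_N) \to 0$, where the
norm is that of the dual of $C_b(\R^d)$.

However, the function $f_N(x) = e^{\pi i N |x|^2}$ has norm one in
$C_b(\R^d)$, and
\[
L_N(f_N) = \int_\Omega e^{-\pi |x|^2}\,dx
\]
is a positive number independent of $N$. We have reached a contradiction, so
Theorem~\ref{thm:function} holds, and with it Theorem~\ref{thm:main}. \qed


\end{document}
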